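\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Distribution of the multi-layer KPZ fixed point\\ with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
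We consider optimal families of disjoint paths from a point to an arbitrary profile in exponential last passage percolation. We find the joint distribution of their weights and endpoints, simultaneously for all numbers of paths. Under the KPZ scaling we obtain the explicit joint density of the top $k$ layers of the KPZ fixed point and the endpoints of the $k$ geodesics, for every $k$ and every finite combination of narrow wedges. These densities determine the one-point law of all layers for general initial data.
\end{abstract}

\section{Introduction}

The limiting height function of the Kardar-Parisi-Zhang (KPZ) universality class has explicit distributions for arbitrary initial data \cite{MQR}, and it is a maximum over paths in the directed landscape \cite{DOV}. Exact formulas for the maximizing path have been harder to obtain. The endpoint of the point-to-line geodesic was treated in \cite{MFQR,Sch,BLS}. Liu \cite{Liu} found the law of an interior point of the point-to-point geodesic, jointly with the passage times.

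All these results concern a single path. For each $k$ one can also maximize the total weight of $k$ disjoint paths \cite{BGHH,DZ}. The increments of this maximum in $k$ are the layers of a multi-layer growth process \cite{PS,OW}, whose top layer is the height function. For narrow wedge data the layers form the Airy point process \cite{PS}, and for flat data they form its GOE analog \cite{BR,Fer}. Both cases rest on a special symmetry of the initial data. For general data we know of no formula in the literature even for the second layer.

In this paper we compute the joint law of all the layers and of the endpoints of the optimal paths. Theorem~\ref{thm:finite} does this at finite time, for an arbitrary profile and several starting points. Theorem~\ref{thm:limit} gives the one-point law in the KPZ limit for any finite combination of narrow wedges, and Corollary~\ref{cor:general} reaches general initial data as a limit of these formulas. We do not obtain the location of $k\ge2$ point-to-point paths at an interior time.

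The main point is that the layers become tractable once the endpoints are recorded with them. Together they are the \emph{right key} of a Young tableau, and the law of the key is governed by Demazure characters. The use of crystals for path models goes back to \cite{BBO}. Demazure characters were applied to last passage percolation in \cite{AGL}, for a different question concerning staircase domains.

\bigskip
We now describe the model. Fix $n\ge1$, and attach independent exponential weights of mean $1$ to the sites $(i,j)$ with $i\le 0$ and $1\le j\le n$. For $M\ge1$ and $J=\{j_1<\dots<j_k\}\subset\{1,\dots,n\}$, let $L_M(J)$ be the largest total weight of $k$ vertex-disjoint up/right paths that start in column $1-M$ and end at $(0,j_1),\dots,(0,j_k)$.

A \emph{profile} is a real vector $h_1\ge\dots\ge h_n$. Write $h(J)=\sum_{j\in J}h_j$. The \emph{layers} $\lambda(M)=(\lambda_1,\dots,\lambda_n)$ are defined by
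\begin{equation}\label{eq:layers}
\lambda_1+\dots+\lambda_k=\max_{|J|=k}\big(L_M(J)+h(J)\big),\qquad 1\le k\le n.
\end{equation}
After a rotation of the lattice, $\lambda_1$ is a last passage time of the corner growth model with initial data $h$.

\subsection{Finite time joint distribution of layers and endpoints}

Let $s_i\in S_n$ be the transposition of $i$ and $i+1$, let $\ell(w)$ be the length of $w\in S_n$, and let $w_0$ be the longest permutation. Put $\partial_if=(f-s_if)/(x_i-x_{i+1})$, and $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ for a reduced word $w=s_{i_1}\cdots s_{i_l}$. Define the entire function
\[
E_w(\lambda;x):=\partial_w\, e^{\lambda_1x_1+\dots+\lambda_nx_n}.
\]
Its value $E_w(\lambda;0)$ is a dual Schubert polynomial \cite{PoS}. For $M>n$ set
\begin{equation}\label{eq:Q}
Q_M(\lambda,w;\lambda',w'):=\int_{(1+\ii\R)^n}E_w(\lambda;-z)\,E_{w_0w'}(\lambda';z_n,\dots,z_1)\prod_{i<j}(z_i-z_j)\prod_{j=1}^n\frac{\dd z_j}{2\pi\ii\,(1+z_j)^M}.
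\end{equation}

\begin{thm}\label{thm:finite}
Let $h$ be any profile.

\emph{(i)} Let $M>n$. Almost surely $\lambda_1>\dots>\lambda_n$, and there is a permutation $w=w(M)$ such that $\{w(1),\dots,w(k)\}$ is the unique maximizer in \eqref{eq:layers} for every $k$.

\emph{(ii)} Let $M_0=0$ and $M_l-M_{l-1}>n$ for $1\le l\le p$. On the event that $w(M_l)=w^l$ for all $l$, the vectors $\lambda(M_1),\dots,\lambda(M_p)$ have the joint density
\begin{equation}\label{eq:main}
E_{w^p}(\lambda^p;0)\prod_{l=1}^pQ_{M_l-M_{l-1}}(\lambda^{l-1},w^{l-1};\lambda^l,w^l),\qquad (\lambda^0,w^0):=(h,\mathrm{id}),
\end{equation}
where each $\lambda^l$ ranges over the strictly decreasing vectors.
\end{thm}

Thus the pair $(\lambda,w)$ is a Markov chain along these columns, and the profile enters only as its initial state. For $p=1$ and $h=0$, only $w^1=w_0$ contributes and \eqref{eq:main} is the Laguerre unitary ensemble. The proof of Theorem~\ref{thm:finite} is in Section~\ref{sec:finite}.

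\subsection{Limiting joint distribution of layers and endpoints}

Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble \cite{PS,CH}, normalized so that $\cA_1(\mathrm y)+\mathrm y^2$ is the Airy$_2$ process. For $\by=(\mathrm y_1\le\dots\le\mathrm y_k)$ put
\begin{equation}\label{eq:S}
\cS(\by):=\sum_{a=1}^k\cA_1(\mathrm y_a)-\min_e\sum_{1\le p<a\le k}(\cA_p-\cA_{p+1})(e_a^{p+1}).
\end{equation}
The minimum is over real arrays $(e^p_a)_{1\le p\le a\le k}$ with $e_a^1=\mathrm y_a$ and $e_{a-1}^p\le e_a^{p+1}\le e_a^p$. This is the RSK description of the extended directed landscape of \cite{DZ} seen from one point. Namely, $\cS(\by)$ is the largest weight of $k$ disjoint paths from $(0,0)$ to $(\mathrm y_1,1),\dots,(\mathrm y_k,1)$. Our proofs use only \eqref{eq:S}.

Let $\fh_0:\R\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$, with $\fh_0(\mathrm y)\le C(1+|\mathrm y|)$. Define $\fh_1,\fh_2,\dots$ by
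\begin{equation}\label{eq:fh}
\fh_1+\dots+\fh_k=\max_{\by}\Big(\cS(\by)+\sum_{a=1}^k\fh_0(\mathrm y_a)\Big).
\end{equation}
By time reversal, $\fh_1$ is the KPZ fixed point with initial data $\fh_0$, at time $1$ and position $0$, and $\fh_k$ is its $k$-th layer. Other times and positions follow by scaling and translating $\fh_0$. We will see that the maximizer in \eqref{eq:fh} is almost surely unique, and that it gains one point when $k$ increases by one. We write it as the multiset $\{\fy_1,\dots,\fy_k\}$.

\begin{thm}\label{thm:limit}
Suppose $\fh_0$ takes finite values $\mathrm h_1,\dots,\mathrm h_m$ at points $\mathrm x_1<\dots<\mathrm x_m$ and equals $-\infty$ elsewhere. Let $k\ge1$ and $\bc\in\{1,\dots,m\}^k$. On the event that $\fy_a=\mathrm x_{c_a}$ for all $a\le k$, the vector $(\fh_1,\dots,\fh_k)$ has the density $\mathrm p_\bc(\lambda_1,\dots,\lambda_k)$ on $\{\lambda_1>\dots>\lambda_k\}$ defined in \eqref{eq:p}.
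\end{thm}

\begin{cor}\label{cor:general}
Let $\fh_0$ be general initial data as above. Choose a sequence of points that is dense in the graph of the finite part of $\fh_0$, and restrict $\fh_0$ to the first $m$ of them. As $m\to\infty$, the layers and endpoints of the restriction converge almost surely to those of $\fh_0$. In particular, the law of $(\fh_a,\fy_a)_{a\le k}$ is the weak limit of the laws in Theorem~\ref{thm:limit}.
\end{cor}

Both statements are proved in Section~\ref{sec:limit}.

\subsection{The limiting density function}

Let $\phi=(\phi_1,\dots,\phi_m)$ be rational functions equal to $1$ at infinity. We define $\Phi_\bc(\bt;\phi)$ for $\bt\in\R^k$ by recursion on $k$. Set $\Phi_\emptyset=1$. For $\bc=(c,\bc')$ and $\bt=(t,\bt')$, set
\begin{equation}\label{eq:Phi}
\Phi_\bc(\bt;\phi):=\oint\!\cdots\!\oint
\frac{e^{t(\zeta_m-\beta_1)}\,\Phi_{\bc'}(\bt';\phi')}{(\beta_c-\zeta_c)\prod_{r<c}(\beta_r-\beta_{r+1})\prod_{r>c}(\zeta_r-\zeta_{r-1})}
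\prod_{r=1}^c\frac{\dd\beta_r}{2\pi\ii\,\phi_r(\beta_r)}\prod_{r=c}^m\frac{\phi_r(\zeta_r)\,\dd\zeta_r}{2\pi\ii},
\end{equation}
where
\[
\phi'_r(z):=\phi_r(z)\,\frac{(z-\beta_{r+1})(z-\zeta_r)}{(z-\beta_r)(z-\zeta_{r-1})}.
\]
In the last formula a factor is omitted if its variable is not among $\beta_1,\dots,\beta_c,\zeta_c,\dots,\zeta_m$. The contours are counterclockwise circles enclosing all zeros and poles of $\phi$, with $|\beta_c|<\dots<|\beta_1|<|\zeta_c|<\dots<|\zeta_m|$. Since the circles may be enlarged, $\Phi_\bc$ is an entire function of these zeros and poles. Nested integrals of this kind are familiar from colored vertex models \cite{BW}.

Let $\Gamma_\LL$ be the wedge $-1+e^{\pm2\pi\ii/3}\R_{\ge0}$, oriented upward. For $1\le r\le m$ let $\Gamma_r$ be the wedge $r+e^{\pm\pi\ii/3}\R_{\ge0}$, oriented downward. Put
\[
f_r(z):=\exp\Big(-\frac{z^3}{3}-\mathrm x_rz^2+(\lambda_k-\mathrm h_r)z\Big),\qquad \bt:=(\lambda_1-\lambda_k,\dots,\lambda_{k-1}-\lambda_k,0).
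\]
The density is
\begin{equation}\label{eq:p}
\mathrm p_\bc(\lambda):=\sum_{l\ge0}\frac1{l!}\sum_{\br\in\{1,\dots,m\}^l}\mathrm T_\br,
\end{equation}
with
\begin{equation}\label{eq:T}
\mathrm T_\br:=\int\Phi_\bc(\bt;\phi)\,\det\Big[\frac1{\eta_{i,1}-\xi_j}\Big]_{i,j=1}^l\,
\prod_{i=1}^l\frac{\dd\xi_i}{2\pi\ii}\prod_{r=1}^{r_i}\frac{f_r(\eta_{i,r+1})}{f_r(\eta_{i,r})}\,\frac{\dd\eta_{i,r}}{2\pi\ii\,(\eta_{i,r}-\eta_{i,r+1})}.
\end{equation}
Here $\xi_i\in\Gamma_\LL$, $\eta_{i,r}\in\Gamma_r$ for $r\le r_i$, and
\begin{equation}\label{eq:phi}
\eta_{i,r_i+1}:=\xi_i,\qquad \phi_r(z):=\prod_{i:\,r_i\ge r}\frac{z-\eta_{i,r}}{z-\eta_{i,r+1}}.
\end{equation}
The integrals and the series converge absolutely, as we show in Section~\ref{sec:density}.

\begin{rmk}
Without the factor $\Phi_\bc$, the series is the Fredholm expansion of $\mathbb P(\fh_1\le\lambda_k)$; compare the series in \cite{Liu2}. So the lower layers and the endpoints enter through one inserted function, much as the geodesic enters through an inserted polynomial in \cite{Liu}. This function does not depend on the positions or heights of the wedges. For $k=1$, taking the residues at infinity in \eqref{eq:Phi} in the order $\zeta_m,\dots,\zeta_c,\beta_1,\dots,\beta_c$ gives
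\begin{equation}\label{eq:Phi1}
\Phi_c(0;\phi)=(\text{sum of the poles of }\phi_c)-(\text{sum of the zeros of }\phi_c).
\end{equation}
Hence $\mathrm p_c(\lambda)=-\partial_{\mathrm h_c}\mathbb P(\fh_1\le\lambda)$, as expected.
\end{rmk}

\section{Finite time formulas and proof of Theorem~\ref{thm:finite}}\label{sec:finite}

\subsection{Outline of the proof}

There are three steps. The first proves Theorem~\ref{thm:finite}. We pass to geometric weights, identify $(\lambda,w)$ with a right key, and count tableaux with a given key.

Formula \eqref{eq:main} involves all $n$ layers, so it is not suited to asymptotic analysis. In the second step we integrate out all but the top $k$. Fix $0=N_0<N_1<\dots<N_m=n$ and let $B_r=\{N_{r-1}+1,\dots,N_r\}$. Assume that $h$ is constant on each block $B_r$, that each block has more than $k$ elements, and that $M\ge2n$. Let $p_\bc(\lambda_1,\dots,\lambda_k)$ be the density of the top $k$ layers on the event that $w(a)\in B_{c_a}$ for all $a\le k$. As before, $t_a=\lambda_a-\lambda_k$.

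\begin{prop}\label{prop:top}
For $\lambda_1>\dots>\lambda_k>h_1$,
\begin{equation}\label{eq:top}
p_\bc(\lambda)=\oint_{|z_1|=\dots=|z_n|=2}\Phi_\bc(\bt;\phi^z)\prod_{i<j}(z_i-z_j)\prod_{j=1}^n\frac{z_j^{j-n-1}e^{(\lambda_k-h_j)z_j}}{(1+z_j)^M}\frac{\dd z_j}{2\pi\ii},
\end{equation}
where $\phi_r^z(\zeta)=\prod_{j\in B_r}\zeta/(\zeta-z_j)$.
\end{prop}

The third step turns this $n$-fold integral into a series. Let $\Sigma_\LL$ enclose $-1$ but not $0$. Let $\Sigma_1,\dots,\Sigma_m$ be nested contours, from outside to inside, enclosing $0$ but not $-1$. All of them are counterclockwise, disjoint, and contained in $\{|z|<2\}$. Put
\[
H_r(z):=z^{N_r}(1+z)^{-M}e^{(\lambda_k-h_{N_r})z}.
\]

\begin{prop}\label{prop:series}
The integral \eqref{eq:top} equals the series \eqref{eq:p}--\eqref{eq:phi} with $f_r,\Gamma_\LL,\Gamma_r$ replaced by $H_r,\Sigma_\LL,\Sigma_r$.
\end{prop}

Below, $|v|$ denotes the sum of the entries of a vector or finite set $v$. For $k$-element sets, $J\le J'$ means $j_a\le j'_a$ for all $a$.

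\subsection{Proof of Theorem~\ref{thm:finite}}

\subsubsection{Keys and endpoints}

We use words and semistandard tableaux in the letters $1,\dots,n$; see \cite{Ful}. Let $P(V)$ be the insertion tableau of a word $V$. We identify a tableau with its row word, read from the bottom row to the top, and let $\mathrm{Tab}(\mu)$ be the set of tableaux of shape $\mu$.

An array of nonnegative integers with $M$ columns defines a word $W$. We read the columns from left to right, and a column with entries $d_1,\dots,d_n$ contributes $1^{d_1}\cdots n^{d_n}$. For an integer profile $h\ge0$ let $Y_h=n^{h_n}\cdots1^{h_1}$.

Put $\pi_if=\partial_i(x_if)$ and $\hat\pi_i=\pi_i-1=x_{i+1}\partial_i$, and define $\pi_w,\hat\pi_w$ by reduced words. Permutations act on vectors by $(w\nu)_{w(a)}=\nu_a$. We need four known facts.

\begin{itemize}
\item[(F1)] (RSK and Greene's theorem \cite{Ful}.) If $P(V)$ has shape $\nu$, then $\nu_1+\dots+\nu_k$ is the largest total length of $k$ disjoint weakly increasing subwords of $V$. The tableau $P(VV')$ depends only on $P(V)$ and $P(V')$. As the array varies, $P(W)$ runs through a multiset sum of full sets $\mathrm{Tab}(\mu)$.

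\item[(F2)] (Keys \cite{LS,RS}.) Let $T$ have shape $\nu$ with $\nu_k>\nu_{k+1}$. Then $T=P(C_1\cdots C_d)$ for strictly decreasing words $C_i$ whose lengths are the column lengths of $\nu$ in some order, with $C_d$ of length $k$. The set $K_k$ of letters of $C_d$ depends only on $T$ and $k$. These sets are nested, and they are the columns of a tableau of shape $\nu$, the right key of $T$.

Let $\cT_\alpha$ be the set of tableaux whose right key has content $\alpha$. The Demazure crystal of $\alpha$ is the union of the $\cT_{\alpha'}$ over $\alpha'\le\alpha$ in the Bruhat order. Let $\hat\kappa_\alpha$ and $\kappa_\alpha$ be the generating polynomials of $\cT_\alpha$ and of this crystal. If $\nu$ is strictly decreasing and $\alpha=w\nu$, then $K_k=\{w(1),\dots,w(k)\}$ on $\cT_\alpha$, $\hat\kappa_\alpha=\hat\pi_wx^\nu$, and $\kappa_\alpha=\pi_wx^\nu$. Also $\cT_h=\{Y_h\}$.

\item[(F3)] (\cite{Jos,LLM,Kou}.) For a Demazure crystal $\mathcal D$, the multiset $\{P(TT'):T\in\mathrm{Tab}(\mu),\,T'\in\mathcal D\}$ is a sum of Demazure crystals. In Kashiwara's convention, this says that $B_v(\nu)\otimes B(\mu)$ is a disjoint union of Demazure crystals.

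\item[(F4)] (\cite{FL}.) The $\hat\kappa_\alpha$ form a basis of the polynomials. The coefficient of $\hat\kappa_\alpha$ in $f$ is the constant term of
$f(x)\,\kappa_{w_0\alpha}(x_n^{-1},\dots,x_1^{-1})\prod_{i<j}(1-x_i/x_j)$.
\end{itemize}

Let $\Lambda(V;J)$ be the largest total length of disjoint weakly increasing subwords $\gamma_1,\dots,\gamma_k$ of $V$ such that the letters of $\gamma_a$ are at most $j_a$. If two subwords have the same largest letter, all its occurrences in them can be given to the subword in which it occurs first. So for $J=\{n-k+1,\dots,n\}$ the constraint has no effect on the maximum.

Part (d) of the next lemma describes the right key by subwords. Other such descriptions appear in \cite{Wil,LP}.

\begin{lm}\label{lm:words}
\emph{(a)} $\Lambda(W;J)=L_M(J)$, computed with the entries of the array as weights.

\emph{(b)} $\Lambda(WY_h;J)=\max_{J'\le J}\big(L_M(J')+h(J')\big)$.

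\emph{(c)} $\Lambda(V;J)$ depends only on $P(V)$ and $J$.

\emph{(d)} If $P(V)$ has shape $\nu$ with $\nu_k>\nu_{k+1}$, then $\Lambda(V;J)=\nu_1+\dots+\nu_k$ if and only if $J\ge K_k$.
\end{lm}

\begin{proof}
(a) A path gives a weakly increasing subword, so $\Lambda\ge L_M$. Conversely, we cover given subwords by disjoint paths, working from right to left. Suppose that the paths are to leave column $i$ in rows $p_1<\dots<p_k$, and that the letters of $\gamma_a$ from columns $\le i$ are at most $p_a$.

Let $e_1\le\dots\le e_k$ be the largest letters that the subwords take from columns $<i$, sorted, with the value $1$ if there is no such letter. Then $e_a\le p_a$. Let path $a$ enter column $i$ in row $p'_a=\max(e_a,p_{a-1}+1)$, where $p_0=0$. The segments $[p'_a,p_a]$ are disjoint.

Suppose a subword takes a letter $j\in(p_{b-1},p_b]$ from column $i$. Its index is at least $b$. This subword and $\gamma_1,\dots,\gamma_{b-1}$ take only letters $\le j$ from earlier columns. Hence $e_b\le j$ and $j\in[p'_b,p_b]$. We renumber the subwords in the order of the $e_a$ and continue with $p'$.

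(b) The inequality $\ge$ is clear from (a). Given subwords of $WY_h$, let $e_1\le\dots\le e_k$ be their largest letters, with the value $1$ for an empty subword. Put $j'_a=\max(e_a,j'_{a-1}+1)$ and $j_0'=0$. Then $J'\le J$, and $J'$ contains every $e_a$. A subword takes only its largest letter from $Y_h$. So the subwords take at most $h(J')$ letters from $Y_h$ and at most $L_M(J')$ letters from $W$.

(c) Let $R$ exceed the length of $V$. In the word $Vj_k^R\cdots j_1^R$, an optimal family of $k$ subwords must meet all $k$ final blocks, and each subword meets at most one of them. Its total length is therefore $Rk+\Lambda(V;J)$. Now apply (F1).

(d) By (c) we may take $V=C_1\cdots C_d$ as in (F2). Each subword takes at most one letter from each $C_i$, and the sum over $i$ of the minimum of $k$ and the length of $C_i$ is $\nu_1+\dots+\nu_k$. A family attaining this bound exists by (F1). Every such family uses all the letters of $C_d$, and these are the largest letters of its $k$ subwords.
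\end{proof}

Apply the lemma to $V=WY_h$. By (F1) and (b), the shape $\nu$ of $P(WY_h)$ is the vector of layers \eqref{eq:layers} of the array. Suppose $\nu_k>\nu_{k+1}$. By (b) and (d), every maximizer in \eqref{eq:layers} is $\ge K_k$, and some maximizer is $\le K_k$. Hence
\begin{equation}\label{eq:keymax}
K_k\text{ is a maximizer in \eqref{eq:layers}.}
\end{equation}

\subsubsection{Proof of part (i)}

The vertex set of a family of $k\le M$ disjoint paths determines its endpoints. Indeed, the highest vertex in each column determines the top path outside the first column. Removing it determines the next path outside the first two columns, and so on. Families with different endpoints therefore have weights that differ by a continuous random variable. This gives uniqueness of the maximizers.

Since $M>n$, every path meets the line $i+j=1$ exactly once. So a family of $k+1$ paths contains a site that a given family of $k$ paths misses. It follows that $\lambda_{k+1}-\lambda_k$ equals one of finitely many nonconstant affine functions of the weights, and it is almost surely nonzero.

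Adding a constant to $h$, we may assume $h\ge0$. Replace each weight $\omega$ by $\lfloor\omega/\epsilon\rfloor$, and $h$ by $h^\epsilon=\lfloor h/\epsilon\rfloor$. The new layers $\nu$ form a partition, and $\epsilon\nu\to\lambda$. Hence $\lambda$ is strictly decreasing. For small $\epsilon$, the vector $\nu$ is strictly decreasing and the discrete problem has the same unique maximizers. By \eqref{eq:keymax} they are the nested sets $K_k$. This proves (i). It also shows that the right key of $P(WY_{h^\epsilon})$ has content $w\nu$ for small $\epsilon$.

\subsubsection{Proof of part (ii)}

By M\"obius inversion, $\cT_\alpha$ is an integer combination of Demazure crystals. By (F1) and (F3), the multiset of tableaux $P(WT)$, with $T\in\cT_\alpha$ and $W$ coming from an array with $M$ columns, is then an integer combination of the sets $\cT_{\alpha'}$. In other words, all elements of $\cT_{\alpha'}$ occur with the same multiplicity $\mathsf m_M(\alpha,\alpha')$. Taking generating functions,
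\[
\hat\kappa_\alpha(x)\prod_j(1-x_j)^{-M}=\sum_{\alpha'}\mathsf m_M(\alpha,\alpha')\,\hat\kappa_{\alpha'}(x).
\]
The variables $\lfloor\omega/\epsilon\rfloor$ are geometric, so the probability of an array depends only on the sum of its entries. Therefore the probability that the keys at $M_1,\dots,M_p$ have contents $\alpha^1,\dots,\alpha^p$ is
\begin{equation}\label{eq:geom}
(1-e^{-\epsilon})^{nM_p}\,e^{-\epsilon(|\alpha^p|-|h^\epsilon|)}\,\hat\kappa_{\alpha^p}(1,\dots,1)\prod_{l=1}^p\mathsf m_{M_l-M_{l-1}}(\alpha^{l-1},\alpha^l),\qquad\alpha^0=h^\epsilon.
\end{equation}
By (F4), with $x_j=e^{-\epsilon(1+z_j)}$ and $z_j\in1+\ii[-\pi/\epsilon,\pi/\epsilon]$,
\begin{equation}\label{eq:mult}
\mathsf m_M(\alpha,\alpha')=\int\hat\kappa_\alpha(x)\,\kappa_{w_0\alpha'}(x_n^{-1},\dots,x_1^{-1})\prod_{i<j}\Big(1-\frac{x_i}{x_j}\Big)\prod_j\frac{\epsilon\,\dd z_j}{2\pi\ii\,(1-x_j)^M}.
\end{equation}

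In the variables $y$ given by $x=e^{\epsilon y}$, both $\epsilon\pi_i$ and $\epsilon\hat\pi_i$ are $\partial_i$ composed with multiplications by functions that tend to $1$ locally uniformly. So if $\epsilon\nu\to\lambda$, then $\epsilon^{\ell(w)}\kappa_{w\nu}(e^{\epsilon y})$ and $\epsilon^{\ell(w)}\hat\kappa_{w\nu}(e^{\epsilon y})$ both tend to $E_w(\lambda;y)$, locally uniformly.

These polynomials have nonnegative coefficients, so on a torus their modulus is largest at the positive point. In the limit this gives, for decreasing $\lambda$ and real $b$,
\begin{equation}\label{eq:Ebound}
|E_w(\lambda;z)|\le e^{b|\lambda|}E_w(\lambda;0)\qquad\text{if }\re z_j=b\text{ for all }j.
\end{equation}
The same positivity shows that the normalized integrand of \eqref{eq:mult} is bounded by $C\prod_j|z_j|^{n-1-M}$, which is integrable for $M>n$. Hence
\[
\epsilon^{\ell(w)-\ell(w')-n}(1-e^{-\epsilon})^{nM}\,\mathsf m_M(w\nu,w'\nu')\longrightarrow e^{|\lambda'|-|\lambda|}\,Q_M(\lambda,w;\lambda',w').
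\]
Thus \eqref{eq:geom} divided by $\epsilon^{np}$ converges to \eqref{eq:main}, uniformly on compact sets of strictly decreasing vectors. Together with the almost sure convergence in the proof of (i), this proves (ii). \qed

\subsection{Proof of Proposition~\ref{prop:top}}

\subsubsection{Summing over the lower layers}

In this subsubsection the blocks may have any sizes, including zero. The \emph{color word} of $w\in S_n$ lists the blocks containing $w(1),\dots,w(n)$. For a color word $\bc$ of length $n$, let $w_\bc$ be the longest permutation with this word.

The function $E_{w_\bc}(\lambda;x)$ is symmetric in each set $X_r=\{x_j:j\in B_r\}$. We denote it by $E_\bc(\lambda;X_1,\dots,X_m)$. With $Z_r=\{z_j:j\in B_r\}$, let $\bar E_\bc(\lambda;Z)$ be the same function for the reversed order of the blocks:
\[
\bar E_\bc(\lambda;Z):=E_{(m+1-c_1,\dots,m+1-c_n)}(\lambda;Z_m,\dots,Z_1).
\]
Assume $\re(x_i+z_j)>0$ for all $i,j$. For $0\le k\le n$, an initial segment $\bc=(c_1,\dots,c_k)$ of a color word, and $s\le\lambda_k$, put
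\[
G_\bc(X,Z):=\sum_{c_{k+1},\dots,c_n}\int_{s>\lambda_{k+1}>\dots>\lambda_n}E_{(c_1,\dots,c_n)}(\lambda;X)\,\bar E_{(c_1,\dots,c_n)}(\lambda;Z)\,\dd\lambda_{k+1}\cdots\dd\lambda_n.
\]
Write $(A|A')=\prod_{a\in A,\,a'\in A'}(a+a')$, and set
\[
D(X,Z):=\prod_{r\ge r'}(X_r|Z_{r'})^{-1},\qquad\phi_r(\zeta):=\frac{\prod_{x\in X_r}(\zeta+x)}{\prod_{z\in Z_r}(\zeta-z)}.
\]

\begin{lm}\label{lm:cauchy}
$G_\bc(X,Z)=e^{s(|x|+|z|)}\,D(X,Z)\,\Phi_\bc(\lambda_1-s,\dots,\lambda_k-s;\phi)$.
\end{lm}

The case $k=0$ is a continuous form of Lascoux's non-symmetric Cauchy identity, and our induction follows the pattern of its proof in \cite{FL}.

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. By continuity we may assume that the variables are generic.

Consider first a full color word $(c,\bc')$, and write $\lambda=(\lambda_1,\lambda')$. The permutation $w_{(c,\bc')}$ sends $1$ to $N_c$. It factors as $s_{N_c-1}\cdots s_1\,(1\times w_{\bc'})$ with lengths adding, where $w_{\bc'}$ refers to the blocks with one element removed from block $c$. If $F$ is symmetric in its last $d$ arguments, then
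\[
\partial_d\cdots\partial_1F(x_1;x_2,\dots,x_{d+1})=\sum_{i=1}^{d+1}\frac{F(x_i;x_1,\dots,\widehat{x_i},\dots,x_{d+1})}{\prod_{j\ne i}(x_i-x_j)}.
\]
Applying this once for each of the blocks $1,\dots,c$ gives
\begin{equation}\label{eq:rec}
E_{(c,\bc')}(\lambda;X)=\sum_{y_c,\dots,y_1}\frac{e^{\lambda_1y_1}\,E_{\bc'}(\lambda';X')}{\prod_{r\le c}\prod_{x\in X'_r}(y_r-x)}.
\end{equation}
Here $y_c\in X_c$ and $X'_c=X_c\setminus\{y_c\}$. For $r<c$ we have $y_r\in X_r\cup\{y_{r+1}\}$ and $X'_r=(X_r\cup\{y_{r+1}\})\setminus\{y_r\}$. For $r>c$ we have $X'_r=X_r$.

The function $\bar E$ satisfies the mirror recursion. Its variables are $\zeta_c\in Z_c$ and $\zeta_r\in Z_r\cup\{\zeta_{r-1}\}$ for $r>c$, and its exponential factor is $e^{\lambda_1\zeta_m}$.

Now let $k\ge1$. The two recursions express $G_{(c,\bc')}(X,Z)$ as a sum of terms $G_{\bc'}(X',Z')$, to which the induction hypothesis applies. Altogether $X'$ is $X$ with $y_1$ removed, and $Z'$ is $Z$ with $\zeta_m$ removed. So the exponentials combine into $e^{s(|x|+|z|)}e^{(\lambda_1-s)(y_1+\zeta_m)}$.

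For $r\le c$, the set $\bigcup_{r'\ge r}X'_{r'}$ is $\bigcup_{r'\ge r}X_{r'}$ with $y_r$ removed. Substituting this in $D$ gives
\[
\frac{D(X',Z')}{D(X,Z)}=\frac{1}{y_c+\zeta_c}\prod_{r\le c}(y_r|Z_r)\prod_{r\ge c}(X_r|\zeta_r).
\]
With $\beta_r=-y_r$, the rational functions attached to $(X',Z')$ are exactly the $\phi'_r$ of \eqref{eq:Phi}.

The sum over $y_r$ is a sum of residues at the zeros of $(y_r-y_{r+1})\prod_{x\in X_r}(y_r-x)$, where the first factor is absent for $r=c$. The sums over $\zeta_r$ are similar. We may therefore replace the sums by integrals over large circles with $|y_c|<\dots<|y_1|<|\zeta_c|<\dots<|\zeta_m|$.

To check this, integrate in the order $y_1,\dots,y_c,\zeta_m,\dots,\zeta_c$. Each integral is a divided difference of a holomorphic function, so it is holomorphic in the next variable. The only other denominator is $y_c+\zeta_c$. It has no zero inside the $y_c$ contour, and once $y_c\in X_c$ it divides $(X_c|\zeta_c)$.

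Finally,
\[
\frac{(y_r|Z_r)}{\prod_{x\in X_r}(y_r-x)}=\frac1{\phi_r(\beta_r)},\qquad\frac{(X_r|\zeta_r)}{\prod_{z\in Z_r}(\zeta_r-z)}=\phi_r(\zeta_r).
\]
The substitution $y=-\beta$ gives a sign $(-1)^c$ from the differentials and $(-1)^{c-1}$ from the factors $y_r-y_{r+1}$. The resulting sign turns $y_c+\zeta_c$ into $\beta_c-\zeta_c$, and we obtain \eqref{eq:Phi}.

For $k=0$, integrate the case $k=1$, $s=\lambda_1$, over $\lambda_1$ and sum over $c$. By \eqref{eq:Phi1} we have $\sum_c\Phi_c(0;\phi)=|x|+|z|$. Hence
\[
G_\emptyset=D(X,Z)\,(|x|+|z|)\int_{-\infty}^se^{\lambda_1(|x|+|z|)}\,\dd\lambda_1=e^{s(|x|+|z|)}D(X,Z).\qedhere
\]
\end{proof}

\subsubsection{Completing the proof}

For a function $g(z)$ let
\[
\mathbb I[g]:=\int_{(1+\ii\R)^n}g(z)\prod_{i<j}(z_i-z_j)\prod_j\frac{e^{-h_jz_j}\,\dd z_j}{2\pi\ii\,(1+z_j)^M}.
\]
By Theorem~\ref{thm:finite}, $(\lambda,w)$ has density $E_w(\lambda;0)\,\mathbb I[E_{w_0w}(\lambda;z_n,\dots,z_1)]$.

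Let $\partial_*g$ be the signed sum of $g$ over all permutations within blocks, divided by $\prod_r\prod_{i<j\in B_r}(z_j-z_i)$. Since $h$ is constant on blocks, $\mathbb I[g]$ depends only on $\partial_*g$.

The operator $\partial_*$ is the longest divided difference of the block subgroup in the variables $(z_n,\dots,z_1)$. It annihilates $E_{w_0w}(\lambda;z_n,\dots,z_1)$ unless $w_0w$ is shortest in its coset, that is, unless $w=w_\bc$ for some color word $\bc$. In that case the result is $\bar E_\bc(\lambda;Z)$.

We now sum and integrate over the lower layers, which \eqref{eq:Ebound} allows. This gives $p_\bc=\mathbb I[g]$ for a function $g$ with $\partial_*g=G_\bc(0,Z)$, where $s=\lambda_k$. The Vandermonde formula gives
\[
\partial_*\prod_jz_j^{j-n-1}=\prod_r\prod_{j\in B_r}z_j^{N_{r-1}-n}=D(0,Z).
\]
By Lemma~\ref{lm:cauchy} we may thus take $g=e^{\lambda_k|z|}\,\Phi_\bc(\bt;\phi^z)\prod_jz_j^{j-n-1}$. By \eqref{eq:Ebound}, $G_\bc(0,Z)$ is bounded on the contour. Hence the new integrand is $O(\prod_j|z_j|^{2n-2-M})=O(\prod_j|z_j|^{-2})$. This proves \eqref{eq:top} with vertical lines in place of circles.

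It remains to close the contours. By the definition of $G_\bc$, the integrand is a finite sum of rational functions times exponentials $\exp(\sum_j\theta_jz_j)$, where $\theta_j\in\{\lambda_1-h_j,\dots,\lambda_k-h_j\}$ is positive. It is holomorphic when no $z_j$ equals $0$ or $-1$.

Fix generic $z_2,\dots,z_n$ and write it as $\sum_\theta R_\theta(z_1)e^{\theta z_1}$ with distinct $\theta>0$. A nonzero trigonometric sum does not tend to zero at infinity. So the bound $O(|z_1|^{-2})$ on the line forces $R_\theta=O(|z_1|^{-2})$ for each $\theta$, and we can close the $z_1$ contour to the left. The sum of the residues at $0$ and $-1$ has the same form and obeys the same bound in the remaining variables. Repeating the argument gives \eqref{eq:top}. \qed

\subsection{Proof of Proposition~\ref{prop:series}}

Suppose the zeros and poles of $\phi$ lie in $\{|z|\le2\}$. Unwinding \eqref{eq:Phi} gives
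\begin{equation}\label{eq:unwind}
\Phi_\bc(\bt;\phi)=\int\prod_{r=1}^m\frac{\prod_{\zeta\in\mathcal Z_r}\phi_r(\zeta)}{\prod_{\beta\in\mathcal B_r}\phi_r(\beta)}\,\dd\Theta.
\end{equation}
Here $\Theta$ is a complex measure on a product of circles of radii larger than $2$, independent of $\phi$. The sets $\mathcal Z_r$ and $\mathcal B_r$ collect the variables $\zeta_r$ and $\beta_r$ from the $k$ stages of the recursion.

For $\phi=\phi^z$ the integrand of \eqref{eq:unwind} is $\prod_r\prod_{j\in B_r}\rho_r(z_j)$, where
\[
\rho_r(z)=\prod_{\zeta\in\mathcal Z_r}\frac{\zeta}{\zeta-z}\prod_{\beta\in\mathcal B_r}\frac{\beta-z}{\beta}.
\]
This function has no zeros or poles in $\{|z|\le2\}$, and $\rho_r(0)=1$. Put $\tilde H_r=H_r\rho_r$, $\tilde H_0=1$, and $g_j(z)=z^{j-1-N_r}\tilde H_r(z)$ for $j\in B_r$. Then \eqref{eq:top} is the $\Theta$-integral of
\[
\Delta:=\det\Big[\oint_{|z|=2}z^{-i}g_j(z)\,\frac{\dd z}{2\pi\ii}\Big]_{i,j=1}^n.
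\]
Since $g_j(z)=z^{j-1}(1+O(z))$, the residues at $0$ form a unitriangular matrix. Let $\psi_1,\dots,\psi_n$ be the basis of $\mathrm{span}(z^{-1},\dots,z^{-n})$ with $\operatorname{Res}_0\psi_ig_j=\delta_{ij}$. Row operations give $\Delta=\det(I+K)$ on $L^2(\Sigma_\LL,\dd u/2\pi\ii)$, with
\[
K=\sum_{r=1}^mK^{(r)},\qquad K^{(r)}(u,u')=\sum_{j\in B_r}g_j(u)\psi_j(u').
\]

We compute $K^{(r)}$. Let $\mathcal P$ denote the principal part at $0$. Define meromorphic germs by
\[
\varphi_r(z)=\frac{\tilde H_r(u)}{\tilde H_r(z)(u-z)},\qquad\varphi_p=\tilde H_p^{-1}\,\mathcal P(\tilde H_p\varphi_{p+1})\quad\text{for }p=r-1,\dots,0.
\]
Then $\operatorname{Res}_0\varphi_rg_j$ equals $g_j(u)$ for $j\in B_r$, and $0$ for $j>N_r$. The difference $\varphi_p-\varphi_{p+1}$ has a pole of order at most $N_p$, so passing to $\varphi_p$ does not change the residues with $j>N_p$. For $j\in B_p$, the function $\varphi_pg_j$ contains only powers $z^{-2},z^{-3},\dots$, so its residue is zero.

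It follows that $\varphi_0=K^{(r)}(u,\cdot)$. Writing each $\mathcal P$ as a Cauchy integral, with $v_p\in\Sigma_p$ and $v_{r+1}=u$, we get
\[
K^{(r)}(u,u')=\oint\!\cdots\!\oint\frac1{v_1-u'}\prod_{p=1}^r\frac{\tilde H_p(v_{p+1})}{\tilde H_p(v_p)}\,\frac{\dd v_p}{2\pi\ii\,(v_p-v_{p+1})}.
\]

Now expand $\det(I+K)$ in its Fredholm series, which terminates because $K$ has finite rank. We obtain \eqref{eq:p}--\eqref{eq:T} with $H_r$ in place of $f_r$, and with
\[
\prod_{i}\prod_{r\le r_i}\frac{\rho_r(\eta_{i,r+1})}{\rho_r(\eta_{i,r})}
\]
in place of $\Phi_\bc$. This product is the integrand of \eqref{eq:unwind} for the functions \eqref{eq:phi}. Integrating against $\Theta$ completes the proof. \qed

\section{Asymptotic analysis and proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Fix the wedges $(\mathrm x_r,\mathrm h_r)$. For large $N$ put $\sigma=(81N/2)^{1/3}$ and $\tau=2\sigma^2/9$, and take
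\begin{equation}\label{eq:scaling}
M=4N,\qquad N_r=N+\lfloor\tau\mathrm x_r\rfloor,\qquad h_j=\sigma\mathrm h_r-9N-3(N_r-N)\quad\text{for }j\in B_r,
\end{equation}
where $1\le r\le m$ and $n=N_m$. This profile is nonincreasing for large $N$, and the assumptions of Proposition~\ref{prop:top} hold. We prove two statements.

\begin{prop}\label{prop:density}
As $N\to\infty$, $\sigma^kp_\bc(\sigma\lambda)\to\mathrm p_\bc(\lambda)$ for $\lambda_1>\dots>\lambda_k$. The left side is bounded uniformly in large $N$ for $\lambda$ in bounded sets.
\end{prop}

\begin{prop}\label{prop:weak}
The maximizers in \eqref{eq:fh} are almost surely unique and nested. Let $c(a)$ be the index of the block containing $w(a)$. Then $(\lambda_a/\sigma,\mathrm x_{c(a)})_{a\le k}$ converges in distribution to $(\fh_a,\fy_a)_{a\le k}$.
\end{prop}

Theorem~\ref{thm:limit} follows by integrating a continuous compactly supported test function against the two limits.

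\subsection{Proof of Proposition~\ref{prop:density}}\label{sec:density}

We use Proposition~\ref{prop:series} with $\lambda$ replaced by $\sigma\lambda$. Then
\[
\log H_r(z)=NF(z)+(N_r-N)q(z)+\sigma(\lambda_k-\mathrm h_r)z,
\]
where $F(z)=\log z-4\log(1+z)+9z$ and $q(z)=\log z+3z$. At $z_c=-1/3$ we have
\[
F'=F''=q'=0,\qquad F'''=-81,\qquad q''=-9.
\]
Hence $H_r(z_c+\xi/\sigma)/H_r(z_c)\to f_r(\xi)$ locally uniformly.

\emph{Contours.} Fix a small $\delta>0$. Let $C_\LL$ consist of the two segments $z_c+[0,\delta]e^{\pm2\pi\ii/3}$, closed up on the left by a circular arc centered at $-1$. Let $C_\RR$ consist of the segments $z_c+[0,\delta]e^{\pm\pi\ii/3}$, closed up on the right by an arc centered at $0$.

On the first arc $|z|>1/3$, and the derivative of $\re F$ with respect to $\re z$ is $9-|z|^{-2}>0$. On the second arc $|1+z|>2/3$, and the derivatives of $\re F$ and $\re q$ with respect to $\re z$ are $9-4|1+z|^{-2}>0$ and $3$. Together with Taylor's formula on the segments, this gives
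\begin{align*}
\re(F(z)-F(z_c))&\le-c|z-z_c|^3&&\text{on }C_\LL,\\
\re(F(z)-F(z_c))&\ge c|z-z_c|^3,\quad\re(q(z)-q(z_c))\ge c|z-z_c|^2&&\text{on }C_\RR.
\end{align*}
We choose
\[
\Sigma_\LL=-1+\Big(1-\frac3{2\sigma}\Big)(C_\LL+1),\qquad\Sigma_r=\Big(1-\frac{3r}\sigma\Big)C_\RR.
\]
These contours are correctly nested, and their mutual distances are at least $c/\sigma$. After the change of variables $z=z_c+\xi/\sigma$, they agree with $\Gamma_\LL$ and $\Gamma_r$ on any fixed disk when $N$ is large.

Write $\hat H_r(\xi)=H_r(z_c+\xi/\sigma)/H_r(z_c)$. Near the contours, $|F'|\le C|z-z_c|^2$ and $|q'|\le C|z-z_c|$. So the dilations change $N\re F$ by $O(1+|\xi|^2)$ and $\tau\re q$ by $O(1+|\xi|)$. On the rescaled $\Sigma_\LL$, $\Sigma_1$, and $\Sigma_r$ with $r\ge2$, respectively, we obtain
\begin{equation}\label{eq:decay}
|\hat H_{r}(\xi)|\le Ce^{-c|\xi|^3},\qquad\frac1{|\hat H_1(\eta)|}\le Ce^{-c|\eta|^3},\qquad\Big|\frac{\hat H_{r-1}(\eta)}{\hat H_r(\eta)}\Big|\le Ce^{-c|\eta|^2}.
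\end{equation}
The last bound uses $\mathrm x_{r-1}<\mathrm x_r$. The constants are uniform for bounded $\lambda$.

\emph{The inserted function.} The integrand of \eqref{eq:Phi} depends only on differences of variables. Each stage has $m+1$ differentials and $m$ linear denominators. Therefore, replacing every zero and pole $a$ of $\phi$ by $z_c+a/\sigma$, and $\bt$ by $\sigma\bt$, multiplies $\Phi_\bc$ by exactly $\sigma^{-k}$. The other differentials and denominators in \eqref{eq:T} are equal in number. So $\sigma^kp_\bc(\sigma\lambda)$ is exactly the series \eqref{eq:p}, with $\hat H_r$ in place of $f_r$ and with the rescaled contours.

Let $R=1+\sum_i|\xi_i|+\sum_{i,r}|\eta_{i,r}|$. In the recursion \eqref{eq:Phi} take circles of radii $2R,3R,4R,\dots$. On these circles each of the at most $ml$ factors in \eqref{eq:phi} has modulus between $1/3$ and $3$. Hence
\[
|\Phi_\bc(\bt;\phi)|\le C^{l+1}R^ke^{CR},
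\]
where $C$ depends only on $k$, $m$ and a bound for $\bt$.

\emph{Conclusion.} By Hadamard's inequality, the determinant in \eqref{eq:T} is at most $C^ll^{l/2}$ in modulus. The remaining denominators are bounded below. The growth of $\Phi_\bc$ is at most exponential in each variable, so it is dominated by \eqref{eq:decay}. Each term is thus bounded by $C^{l+1}l^{l/2}$, uniformly in $N$, and converges to $\mathrm T_\br$ by dominated convergence. Since $\sum_lm^lC^ll^{l/2}/l!<\infty$, the series converges as well. The same bounds prove the absolute convergence of \eqref{eq:p}. \qed

\subsection{Proof of Proposition~\ref{prop:weak} and Corollary~\ref{cor:general}}

\begin{lm}\label{lm:unique}
For any $\fh_0$ as in \eqref{eq:fh}, the maximum is almost surely attained at a unique point.
\end{lm}

\begin{proof}
We have $\cS(\by)\le\sum_a\cA_1(\mathrm y_a)$, and almost surely $\cA_1(\mathrm y)\le-\mathrm y^2/2$ for all large $|\mathrm y|$ (see \cite{CH}). So the maximum is attained. It suffices to prove uniqueness for the problem restricted to $[-R,R]^k$, whenever its maximum is finite.

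Fix a smooth compactly supported function $f$. Adding $\theta f$ to each of $\cA_1,\dots,\cA_k$ adds $\theta\sum_af(\mathrm y_a)$ to $\cS(\by)$. The maximum is then a convex function of $\theta$. Two maximizers with different values of $\sum_af(\mathrm y_a)$ can thus exist for only countably many $\theta$.

Suppose first that the $k$ curves are independent Brownian bridges on an interval containing $[-R,R]$ and the support of $f$ in its interior. By Fubini's theorem, such a pair of maximizers has probability zero for almost every $\theta$. By the Cameron-Martin theorem, the same holds for $\theta=0$. The Brownian Gibbs property \cite{CH} transfers this conclusion to $\cA_1,\dots,\cA_k$. Countably many functions $f$ separate all $k$-element multisets, so the lemma follows.
\end{proof}

Let $\mu_1(j)+\dots+\mu_a(j)$ be the largest weight of $a$ disjoint paths in the $M$ columns and the first $j$ rows. For integer weights, $\mu_p(j)$ is the number of entries $\le j$ in row $p$ of $P(W)$. The next lemma is a form of the RSK isometry; see \cite{BBO,DOV,DZ} for its continuous versions.

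\begin{lm}\label{lm:isometry}
We have
\[
L_M(J)=\sum_{a=1}^k\mu_1(j_a)-\min_e\sum_{1\le p<a\le k}\big(\mu_p(e_a^{p+1}-1)-\mu_{p+1}(e_a^{p+1})\big),
\]
where the minimum is over integer arrays $(e_a^p)_{1\le p\le a\le k}$ with $e_a^1=j_a$ and $e_{a-1}^p<e_a^{p+1}\le e_a^p$.
\end{lm}

\begin{proof}
By homogeneity and continuity we may assume that the weights are integers. The row word of $P(W)$ is the word of an array whose columns are the rows $n,\dots,1$ of $P(W)$. By Lemma~\ref{lm:words}(a) and (c), $L_M(J)$ can be computed in this array.

Suppose that path $a$ collects the letters in $[e_a^{p+1},e_a^p]$ from row $p$. Disjointness means $e_{a-1}^p<e_a^{p+1}$. The weight of path $a$ is
\[
\mu_1(j_a)-\sum_{p=1}^{n-1}\big(\mu_p(e_a^{p+1}-1)-\mu_{p+1}(e_a^{p+1})\big)-\mu_n(e_a^{n+1}-1).
\]
Every subtracted term is nonnegative, because the columns of a tableau increase strictly. Keeping only the terms with $p<a$ gives the inequality $\le$.

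Conversely, given an array $e$, let subword $a$ take all letters $\le e_a^a$ from row $a$, and the letters in $[e_a^{p+1},e_a^p]$ from each row $p<a$. These subwords are disjoint, and their total length is the stated value.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Dauvergne, Nica and Vir\'ag \cite[Theorem 1.1 and Section 6]{DNV} proved that, for exponential weights and $M=4N$,
\[
\sigma^{-1}\big(\mu_a(N+\lfloor\tau\mathrm y\rfloor)-9N-3\tau\mathrm y\big)\Rightarrow\cA_a(\mathrm y)
\]
uniformly on compact sets and jointly in $a$.

By Lemma~\ref{lm:words}(a), $L_M(J)$ is nondecreasing in $J$. So among the sets with $a_r$ elements in $B_r$ for each $r$, the best one consists of the top $a_r$ rows of each block. Let $\by$ be the vector that contains each $\mathrm x_r$ with multiplicity $a_r$.

After subtracting $a$ from $e_a^p$, the constraints in Lemma~\ref{lm:isometry} become those of \eqref{eq:S}. The set of arrays in \eqref{eq:S} depends continuously on $\by$, and rounding down preserves its inequalities. With the choice \eqref{eq:scaling} of $h$, we conclude that
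\[
\sigma^{-1}\big(L_M(J)+h(J)\big)\Rightarrow\cS(\by)+\sum_a\fh_0(\mathrm y_a),
\]
jointly over the finitely many choices of $(a_1,\dots,a_m)$ with sum at most $k$. The limiting maximizers are unique by Lemma~\ref{lm:unique}. Hence the maxima and the maximizers converge jointly. The limiting maximizers are nested, because the finite ones are nested by Theorem~\ref{thm:finite}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
The function $\cS$ is continuous, and the chosen points are dense in the graph of $\fh_0$. So for each $k$, the maximum in \eqref{eq:fh} for the restricted data increases to the maximum for $\fh_0$.

The restricted maximizers stay in a compact set, by the bounds in the proof of Lemma~\ref{lm:unique}. By upper semicontinuity, each of their limit points is a maximizer for $\fh_0$, and this maximizer is unique. Thus the maximizers converge. Their nesting passes to the limit, and the endpoints $\fy_a$ converge as well.
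\end{proof}

\begin{thebibliography}{99}
\bibitem{AGL} O. Azenhas, T. Gobet, C. Lecouvey. Non symmetric Cauchy kernel, crystals and last passage percolation. arXiv:2212.06587.
\bibitem{BLS} J. Baik, K. Liechty, G. Schehr. On the joint distribution of the maximum and its position of the Airy$_2$ process minus a parabola. \emph{J. Math. Phys.} 53 (2012).
\bibitem{BR} J. Baik, E. Rains. The asymptotics of monotone subsequences of involutions. \emph{Duke Math. J.} 109 (2001).
\bibitem{BGHH} R. Basu, S. Ganguly, A. Hammond, M. Hegde. Interlacing and scaling exponents for the geodesic watermelon in last passage percolation. arXiv:2006.11448.
\bibitem{BBO} P. Biane, P. Bougerol, N. O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.} 130 (2005).
\bibitem{BW} A. Borodin, M. Wheeler. Colored stochastic vertex models and their spectral theory. \emph{Ast\'erisque} 437 (2022).
\bibitem{CH} I. Corwin, A. Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014).
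\bibitem{DNV} D. Dauvergne, M. Nica, B. Vir\'ag. Uniform convergence to the Airy line ensemble. arXiv:1907.10160.
\bibitem{DOV} D. Dauvergne, J. Ortmann, B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022).
\bibitem{DZ} D. Dauvergne, L. Zhang. Disjoint optimizers and the directed landscape. arXiv:2102.00954.
\bibitem{Fer} P. Ferrari. Polynuclear growth on a flat substrate and edge scaling of GOE eigenvalues. \emph{Comm. Math. Phys.} 252 (2004).
\bibitem{FL} A. Fu, A. Lascoux. Non symmetric Cauchy kernels for the classical groups. \emph{J. Combin. Theory Ser. A} 116 (2009).
\bibitem{Ful} W. Fulton. \emph{Young Tableaux}. Cambridge University Press, 1997.
\bibitem{Jos} A. Joseph. A decomposition theorem for Demazure crystals. \emph{J. Algebra} 265 (2003).
\bibitem{Kou} T. Kouno. Decomposition of tensor products of Demazure crystals. arXiv:1805.00351.
\bibitem{LLM} V. Lakshmibai, P. Littelmann, P. Magyar. Standard monomial theory for Bott-Samelson varieties. \emph{Compositio Math.} 130 (2002).
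\bibitem{LP} L. Lapointe, L. Pena. A new characterization of right keys, and the $m$-symmetric Schur functions at $t=0$. arXiv:2608.13276.
\bibitem{LS} A. Lascoux, M.-P. Sch\"utzenberger. Keys and standard bases. In \emph{Invariant Theory and Tableaux}, Springer, 1990.
\bibitem{Liu} Z. Liu. One-point distribution of the geodesic in directed last passage percolation. arXiv:2105.15150.
\bibitem{Liu2} Z. Liu. Multipoint distribution of TASEP. \emph{Ann. Probab.} 50 (2022).
\bibitem{MQR} K. Matetski, J. Quastel, D. Remenik. The KPZ fixed point. \emph{Acta Math.} 227 (2021).
\bibitem{MFQR} G. Moreno Flores, J. Quastel, D. Remenik. Endpoint distribution of directed polymers in $1+1$ dimensions. \emph{Comm. Math. Phys.} 317 (2013).
\bibitem{OW} N. O'Connell, J. Warren. A multi-layer extension of the stochastic heat equation. \emph{Comm. Math. Phys.} 341 (2016).
\bibitem{PoS} A. Postnikov, R. Stanley. Chains in the Bruhat order. \emph{J. Algebraic Combin.} 29 (2009).
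\bibitem{PS} M. Pr\"ahofer, H. Spohn. Scale invariance of the PNG droplet and the Airy process. \emph{J. Stat. Phys.} 108 (2002).
\bibitem{RS} V. Reiner, M. Shimozono. Key polynomials and a flagged Littlewood-Richardson rule. \emph{J. Combin. Theory Ser. A} 70 (1995).
\bibitem{Sch} G. Schehr. Extremes of $N$ vicious walkers for large $N$: application to the directed polymer and KPZ interfaces. \emph{J. Stat. Phys.} 149 (2012).
\bibitem{Wil} M. Willis. A direct way to find the right key of a semistandard Young tableau. arXiv:1110.6184.
\end{thebibliography}

\end{document}
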